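\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the law of terminal values of additive martingales in branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the terminal value $W$ of an additive martingale in a branching Markov process with arbitrary motion. For binary branching, we show that $W$ is a mixture of exponential laws, and we obtain the mixing measure from an explicit self-adjoint operator on the path space of one particle. The norm of this operator gives the exponential rate of the right tail. We also characterise the offspring laws for which every terminal value is the non-spatial one, subordinated by a process with completely monotone L\'evy density. All constant offspring numbers qualify, and $W$ is then infinitely divisible with a completely monotone density. For the corresponding branching Brownian motions, the limits of the additive and derivative martingales are generalized gamma convolutions, and their distribution functions are given, up to scale, by explicit convergent series.
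\end{abstract}

{\small\noindent\textit{2020 Mathematics Subject Classification:} Primary 60J80; 60G44; 60E07}

\section{Introduction}\label{se1}

Let $(\Z_t)_{t\geqslant0}$ be a branching Markov process on a Polish space $E$, started from one particle. Particles move independently according to a c\`adl\`ag Markov process $\xi$, which may be inhomogeneous in time. A particle at $x$ at time $t$ branches at rate $\beta(t,x)$, where $\beta$ is measurable and bounded on each $[0,T]\times E$. It is then replaced, at the same place, by an independent number of children distributed as $L$. We assume that $L\geqslant2$ and that $\E(L^{1+\delta})<\infty$ for some $\delta>0$. Death can be modelled by a jump to a trap where nothing branches or is counted. We write
$$
f(s)=\E(s^L),\qquad m=\E(L),\qquad \alpha=m-1,
$$
and $\langle\Z_t,g\rangle$ for the sum of $g$ over the particles alive at time $t$. Expectations for a start from $(t,x)$ are denoted by $\E_{t,x}$ for $\Z$ and by $\mathbf{E}_{t,x}$ for $\xi$.

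If a measurable function $h\geqslant0$ satisfies
\begin{equation}\label{eq:h}
h(t,x)=\mathbf{E}_{t,x}\Big(e^{\alpha\int_t^T\beta(s,\xi_s)ds}\,h(T,\xi_T)\Big),\qquad t\leqslant T,
\end{equation}
then $W_t=\langle\Z_t,h(t,\cdot)\rangle$ is an additive martingale, and we want to know the law of its limit. To cover derivative martingales and Seneta--Heyde normings as well, we call a \emph{terminal value} any finite random variable $W$ that is the limit in law of sums $\langle\Z^{(n)}_{t_n},g_n\rangle$, with $g_n\geqslant0$, whose largest term tends to $0$ in probability. The law of $L$ is fixed, but the motion, the rate and the (possibly random) starting point may depend on $n$. Without the condition on the largest term, every law on $[0,\infty)$ would occur with $\beta=0$.

The basic example has no motion and rate $1$. If $N_t$ is its population size, then $W_\circ=\lim e^{-\alpha t}N_t$ is positive and has mean $1$; see \cite[Chapter III]{AN}. We put $\varphi(\lambda)=\E(e^{-\lambda W_\circ})$.

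Criteria for the non-degeneracy of terminal values go back to Biggins \cite{Biggins77}, and hold on general state spaces \cite{BK04}. Information on the law itself has come mainly from spatially homogeneous models, where $W$ is a fixed point of a smoothing transform. This gives moments, tails and absolute continuity \cite{BG79,Liu00,Liu01}. Self-decomposability is known for non-spatial processes \cite{Bingham76,BS81}, and passes to branching Brownian motion through Neveu's embedded process \cite{Neveu}. Pakes \cite{Pakes} asked, for continuous-state processes, when the limit belongs to the smaller class of generalized gamma convolutions. Recently Yang \cite{Yang} computed the moment-generating function of $W$ for one branching-stable process, and deduced its two tails and the unimodality of its density.

Our aim is to answer the same questions, about a formula for the law, its tails and the shape of its density, when the motion is arbitrary and no fixed point equation is available.

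We recall some terms from \cite{SSV}. A \emph{Stieltjes function} is a finite function on $(0,\infty)$ of the form
$$
S(\lambda)=c+\int_{[0,\infty)}\frac{\varrho(ds)}{\lambda+s},\qquad c\geqslant0,\quad\varrho\geqslant0,
$$
and $\Psi(\lambda)=\lambda S(\lambda)$ is then a \emph{complete Bernstein function}. Those with $\Psi(0+)=0$ are the Laplace exponents of subordinators with completely monotone L\'evy density. A law on $[0,\infty)$ with Laplace transform $\phi$ is a \emph{generalized gamma convolution} if $-\phi'/\phi$ is Stieltjes. Equivalently, it is a weak limit of convolutions of gamma laws \cite{Bondesson}. Such laws are self-decomposable.

\begin{theorem}\label{th:structure}
(i) The following properties of the offspring law are equivalent.
\begin{itemize}
\item[(a)] The size-biased law $x\,\PP(W_\circ\in dx)$ is a generalized gamma convolution.
\item[(b)] For every terminal value $W$ there is a complete Bernstein function $\Psi$ with
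$$
\E(e^{-\lambda W})=\varphi(\Psi(\lambda)),\qquad\lambda>0.
$$
\end{itemize}
They hold whenever $L$ is constant.

(ii) Under (a), every terminal value has the law of $\mathbf{e}Y$, where $\mathbf{e}$ is standard exponential and $Y\geqslant0$ is independent of $\mathbf{e}$. In particular, $W$ is infinitely divisible, it has a completely monotone density on $(0,\infty)$, and
$$
\lim_{x\to\infty}-\frac1x\log\PP(W>x)=r^*:=\sup\{r:\E(e^{rW})<\infty\}.
$$
For $L=2$, the terminal values have exactly the laws $\mathbf{e}Y$.
\end{theorem}

Property (b) says that, whatever the motion, $W$ is distributed as a subordinator evaluated at the independent time $W_\circ$. It also holds for the offspring laws of infinite variance in Remark \ref{rk:examples}.

For binary branching we can identify the law completely. Start from a point $x_0$, and take $h$ as in \eqref{eq:h} with $h(0,x_0)=1$. Write $h_t=h(t,\xi_t)$ and $\beta_t=\beta(t,\xi_t)$, and let $(\cF_t)$ be the canonical filtration of $\xi$. The usual spine law $\Q$ has density $h_t\exp(\int_0^t\beta_sds)$ on $\cF_t$ with respect to the law of $\xi$. For $G\in L^2(\Q)$, let $G_t$ be a jointly measurable version of $\Q(G\mid\cF_t)$, and set
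$$
A_t=\int_0^t\beta_sh_s\,ds,\qquad \cE(G)=\Q\Big(\int_0^\infty G_t^2\,dA_t\Big).
$$
The operator associated with the quadratic form $\cE$ is, formally,
$$
KG=\int_0^\infty\Q(G\mid\cF_t)\,dA_t .
$$

\begin{theorem}\label{th:spectral}
Let $L=2$ and $W=\lim W_t$. Assume that $A_\infty<\infty$ and $h_t\to0$, $\Q$-almost surely.

(i) The form $\cE$ is closed and densely defined, so $K$ is a nonnegative self-adjoint operator. If $\sigma$ is its spectral measure at the constant function $1$, then
$$
\PP(W>x)=\int_{(0,\infty)}e^{-x/y}\,\frac{\sigma(dy)}{y},\qquad x>0.
$$
In particular, $\E(W^n)=n!\int y^{n-1}\sigma(dy)$ for all $n\geqslant1$.

(ii) We have $r^*=1/\|K\|$, with $\|K\|=\infty$ if $K$ is unbounded. Moreover,
$$
B\leqslant\|K\|\leqslant4B,\qquad\text{where}\quad B=\sup_{t\geqslant0}\big\|\Q(A_\infty-A_t\mid\cF_t)\big\|_\infty.
$$
Thus $W$ has an exponentially decaying tail if and only if $B<\infty$.
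\end{theorem}

So a single spine, which is normally used to compute first moments, gives the whole law through a linear problem.

We next turn to branching Brownian motion, where $\xi$ is a standard Brownian motion from $0$ and $\beta=1$. Let $\theta_c=\sqrt{2\alpha}$. For $0<\theta\leqslant\theta_c$, put
$$
a=\theta^2/2,\qquad b=a+\alpha,
$$
and let $p\in(0,1)$ be the positive root of $ap^2+bp=1$. For $\theta<\theta_c$, let $W(\theta)$ be the limit of $\int e^{\theta x-bt}\,\Z_t(dx)$. For $\theta=\theta_c$, let it be the limit of the derivative martingale $\int(\theta_ct-x)e^{\theta_cx-bt}\,\Z_t(dx)$. Define a power series $H(z)=\sum_{j\geqslant1}c_jz^j$ by
\begin{equation}\label{eq:rec}
c_1=1,\qquad c_j=-\frac{[z^j]f(H(z))}{(j-1)(1+ap^2j)},\quad j\geqslant2.
\end{equation}
Since $L\geqslant2$, the coefficient $[z^j]f(H(z))$ involves only $c_1,\dots,c_{j-1}$.

\begin{theorem}\label{th:bbm}
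Let $0<\theta\leqslant\theta_c$, and let $\phi$ be the Laplace transform of $W(\theta)$.

(i) There is a constant $\kappa>0$ such that
$$
\PP(W(\theta)\leqslant x)=\sum_{j\geqslant1}\frac{c_j\,(\kappa x^p)^j}{\Gamma(1+jp)}\qquad\text{for all }x\geqslant0.
$$

(ii) Under (a), the law of $W(\theta)$ is a generalized gamma convolution with completely monotone density. The function $-\phi''/\phi'$ is also Stieltjes, and $\phi$ maps the upper half-plane conformally onto a convex domain.
\end{theorem}

For binary branching, Lalley and Sellke \cite{LS} showed that the centred maximum has limiting distribution function $\E\exp(-CW(\theta_c)e^{-\sqrt2x})$. By Theorem \ref{th:structure}, this equals $\E\big((1+CYe^{-\sqrt2x})^{-1}\big)$, so the limit is a randomly shifted logistic law. The first term of the series in (i) gives the small value probabilities, for which we refer to Chen and Hou \cite{CH}. We do not have a closed formula for the scale constant $\kappa$.

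Theorem \ref{th:structure} does not extend to all branching random walks. Consider the walk on $\mathbb{R}_+^2$ studied in \cite{Yang}, whose first generation is a Poisson process with Lebesgue intensity. It encodes a branching-stable process of \cite{BCM18}. Its terminal value at the parameter $(1,1)$ has a left tail smaller than any power, so it is not a mixture of exponential laws. It does, however, belong to the class in Theorem \ref{th:bbm}(ii), and this strengthens the self-decomposability and unimodality proved in \cite[Theorem 2]{Yang}.

\begin{theorem}\label{th:quadrant}
The terminal value of the Poisson walk on the quadrant is a generalized gamma convolution. Its density is smooth and bell-shaped: for every $n$, the $n$th derivative changes sign exactly $n$ times.
\end{theorem}

Several of our tools have earlier sources. Theorem \ref{th:structure} uses the principle that diffusion respects a convex set which is invariant under a reaction term \cite{Weinberger}. For the complex quadratic heat equation, that principle was exploited in \cite{GNSY}. Theorem \ref{th:spectral} is related to Le Gall's energy formulas for the Brownian snake \cite{LeGall}, and to Schied's representation of log-Laplace functionals of superprocesses by a control problem \cite{Schied}. The inequality $\|K\|\leqslant4B$ is the martingale Carleson embedding. Theorem \ref{th:bbm}(i) inverts the classical expansion of a stable manifold; see \cite{Kutsenko} for similar series for Galton--Watson limits. Part (ii) combines Theorem \ref{th:structure} with the Wronskian identity of Weyl--Titchmarsh theory.

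Section \ref{se2} constructs a convex class of Laplace transforms that is preserved by branching, and then proves Theorems \ref{th:structure} and \ref{th:spectral}. Section \ref{se3} recalls the travelling wave equation and proves Theorems \ref{th:bbm} and \ref{th:quadrant}.

\section{Proofs}\label{se2}

Let $\HH$ be the open upper half-plane. We use the following facts from \cite[Chapters 2, 6, 7 and 9]{SSV}. A function $g:(0,\infty)\to[0,\infty)$ is complete Bernstein if and only if it extends holomorphically to $\mathbb{C}\setminus(-\infty,0]$ with $\Im g\geqslant0$ on $\HH$. It is Stieltjes if and only if the same holds with $\Im g\leqslant0$. These inequalities are strict unless $g$ is constant. Both classes are convex cones, closed under finite pointwise limits. Finally, mixtures of exponential laws are infinitely divisible (the Goldie--Steutel theorem).

\begin{lemma}\label{lem:conformal}
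Let $\phi$ be the Laplace transform of a positive random variable. Suppose that
$$
-\frac{\phi''(\lambda)}{\phi'(\lambda)}=\int_{[0,\infty)}\frac{U(ds)}{\lambda+s}
$$
for a measure $U$ of total mass $|U|\leqslant2$. Then $\phi$ extends holomorphically to $\mathbb{C}\setminus(-\infty,0]$, and maps $\HH$ conformally onto a convex domain contained in $-\HH$.
\end{lemma}

\begin{proof}
Integrating the formula gives the extension, with $\phi'\neq0$. Let $\chi(z)=i(1+z)/(1-z)$, which maps the unit disc onto $\HH$, and put $g=\phi\circ\chi$. With $\zeta_s=(s-i)/(s+i)$, we have $|\zeta_s|=1$ and $\chi(z)+s=(s+i)(1-\zeta_sz)/(1-z)$. Hence
$$
1+\frac{zg''(z)}{g'(z)}=\frac12\int\frac{1+\zeta_sz}{1-\zeta_sz}\,U(ds)+\frac{2-|U|}{2}\cdot\frac{1+z}{1-z}.
$$
This has positive real part. By the classical criterion \cite[Theorem 2.11]{Duren}, $g$ is injective and its image $D$ is convex.

Near $1$, the function $\phi$ is real on the real axis and has negative derivative. So $D$ contains an open lower half-disc centred at $\phi(1)$. Also $\phi(1)\notin D$, because $\phi:\HH\to D$ is a homeomorphism. If $D$ met $\HH$, convexity would put $\phi(1)$ in $D$. Since $D$ is open, it lies in $-\HH$.
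\end{proof}

Let $f_t(s)=\E(s^{N_t})$. The branching property of $N$ gives
\begin{equation}\label{eq:poincare}
f_t(\varphi(\lambda))=\varphi(e^{\alpha t}\lambda),\qquad \alpha\lambda\varphi'=f(\varphi)-\varphi.
\end{equation}
Differentiating the second identity, we get
\begin{equation}\label{eq:second}
-\alpha\lambda\,\frac{\varphi''(\lambda)}{\varphi'(\lambda)}=m-f'(\varphi(\lambda)).
\end{equation}
Consider the following class of functions from $(0,\infty)$ to $(0,1]$:
$$
\cC=\{\varphi\circ\Psi:\ \Psi\text{ is a complete Bernstein function}\}.
$$
Since $\varphi:[0,\infty)\to(0,1]$ is a homeomorphism, $\cC$ contains the constants in $(0,1]$ and is closed under pointwise limits that are positive. By \eqref{eq:poincare}, $\phi\in\cC$ implies $f_t\circ\phi\in\cC$.

\begin{lemma}\label{lem:convex}
Assume (a). If $\phi\in\cC$, then $\phi$ and $f'\circ\phi$ are Stieltjes. Moreover, $\cC$ is closed under mixtures.
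\end{lemma}

\begin{proof}
The size-biased law has Laplace transform $-\varphi'$, so (a) means that $-\varphi''/\varphi'=c+\int U(ds)/(\lambda+s)$. Let $\lambda\to\infty$ in \eqref{eq:second}. As $f'(0)=0$, we find $c=0$ and $|U|=m/\alpha\leqslant2$. By Lemma \ref{lem:conformal}, $\varphi$ maps $\HH$ conformally onto a convex domain $D\subset-\HH$, and so $\varphi$ is Stieltjes. By \eqref{eq:second}, $f'\circ\varphi=\alpha\int s\,U(ds)/(\lambda+s)$ is Stieltjes too. Composing with $\Psi$ preserves this property.

Let $\phi=q\phi_1+(1-q)\phi_2$, with $\phi_1,\phi_2\in\cC$ and $0<q<1$. We may assume that $\phi_1$ is not constant. Then $\phi_1(\HH)\subset D$ and $\phi_2(\HH)\subset\overline D$, so $\phi(\HH)\subset D$ by convexity. Thus $\Psi=\varphi^{-1}\circ\phi$ maps $\HH$ holomorphically into $\HH$. For $\lambda>0$ we have $\phi(\lambda)=\varphi(\mu)$ with $\mu>0$. The local inverse of $\varphi$ at $\mu$ sends points of $-\HH$ to $\HH$, so it continues $\varphi^{-1}:D\to\HH$. Hence $\Psi$ extends across $(0,\infty)$ with positive values. By reflection it is complete Bernstein, and $\phi\in\cC$.

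A general mixture is almost surely the limit of the averages of an independent sample, at rational $\lambda$ by the law of large numbers, and then at all $\lambda$ by monotonicity and continuity. It therefore lies in $\cC$.
\end{proof}

\begin{lemma}\label{lem:invariance}
Assume (a), and let $g:E\to[0,\infty)$ be measurable. For all $t\leqslant T$ and $x\in E$, the quantity
$$
u(t,x)=\E_{t,x}\Big(\prod_{y\text{ atom of }\Z_T}\varphi(\lambda g(y))\Big)
$$
belongs to $\cC$ as a function of $\lambda$.
\end{lemma}

\begin{proof}
For fixed $\lambda$, the function $u$ satisfies the backward equation
\begin{equation}\label{eq:backward}
u(t,x)=\mathbf{E}_{t,x}\Big(\varphi(\lambda g(\xi_T))+\int_t^T\beta_s\,(f(u)-u)(s,\xi_s)\,ds\Big).
\end{equation}
Let $u_n$ be the same quantity for the process with motion $\xi$, rate $n\beta$ and offspring generating function $f_{1/n}$, in which single children are allowed. It satisfies \eqref{eq:backward} with $n(f_{1/n}(s)-s)$ in place of $f(s)-s$. The function $f$ is Lipschitz on $[0,1]$ and $\partial_tf_t=f(f_t)-f_t$, so these two nonlinearities differ by $O(1/n)$ uniformly on $[0,1]$. Gronwall's lemma gives $u_n\to u$. As $u>0$, it suffices to show that $u_n\in\cC$.

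Let $\tau$ be the first branching time of the $n$th process. Set $v_0=1$ and
$$
v_{j+1}(t,x)=\E_{t,x}\Big(\varphi(\lambda g(\xi_T))\mathbf{1}_{\{\tau>T\}}+f_{1/n}\big(v_j(\tau,\xi_\tau)\big)\mathbf{1}_{\{\tau\leqslant T\}}\Big),
$$
where $\xi$ is the path of the ancestor. By Lemma \ref{lem:convex} and induction, $v_j(t,x)\in\cC$. Now $v_j$ is the expectation of the product over the particles at time $T$ whose generation is less than $j$. The population at time $T$ is finite, so $v_j$ decreases to $u_n>0$. Hence $u_n\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure} (i)]
Assume (a), and let $W$ be a terminal value. We have $-\log\varphi(\varepsilon)\sim\varepsilon$ as $\varepsilon\to0$, and the largest term of $\langle\Z^{(n)}_{t_n},g_n\rangle$ tends to $0$ in probability. Therefore
\begin{equation}\label{eq:limit}
\E\Big(\prod_{y\text{ atom of }\Z^{(n)}_{t_n}}\varphi(\lambda g_n(y))\Big)\longrightarrow\E(e^{-\lambda W})>0.
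\end{equation}
The left side lies in $\cC$ by Lemmas \ref{lem:convex} and \ref{lem:invariance}. This proves (b).

Conversely, assume (b). Take rate $1$, no motion, a random starting point $Y\geqslant0$, and $g_n(x)=xe^{-\alpha n}$ at time $n$. This shows that $YW_\circ$ is a terminal value for any independent $Y$. Let $Y$ take the values $1-\varepsilon$, $1$, $1+\varepsilon$ with probabilities $q$, $1-2q$, $q$. Then
$$
\Psi_q=\varphi^{-1}(\varphi+q\Delta),\qquad\Delta(\lambda)=\varphi((1+\varepsilon)\lambda)+\varphi((1-\varepsilon)\lambda)-2\varphi(\lambda),
$$
is complete Bernstein, and $\Psi_q(\lambda)/\lambda\to1$ as $\lambda\to0$ because $\E(Y)=1$. Writing $\Psi_q(\lambda)/\lambda=c+\int\varrho(ds)/(\lambda+s)$, we see that
$$
\frac{\lambda-\Psi_q(\lambda)}{\lambda^2}=\int\frac{\varrho(ds)}{s(\lambda+s)}
$$
is Stieltjes. Divide by $q\varepsilon^2$ and let $q\to0$. The limit $-\Delta/(\varepsilon^2\lambda^2\varphi')$ is Stieltjes, and as $\varepsilon\to0$ it converges to $-\varphi''/\varphi'$. This proves (a).

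If $L$ is constant, \eqref{eq:poincare} gives $\varphi(\lambda)=(1+\alpha\lambda)^{-1/\alpha}$. The size-biased law is then a gamma law, so (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure} (ii)]
By Lemma \ref{lem:convex}, the Laplace transform of $W$ is $c+\int\varrho(ds)/(\lambda+s)$, where $c+\int s^{-1}\varrho(ds)=1$. Let $Y$ equal $0$ with probability $c$, and $1/s$ with probability $s^{-1}\varrho(ds)$. The transform is then $\E((1+\lambda Y)^{-1})$, which is that of $\mathbf{e}Y$. Infinite divisibility follows from the Goldie--Steutel theorem.

Since $\PP(W>x)=\E(e^{-x/Y};Y>0)$, the density is completely monotone, and $-x^{-1}\log\PP(W>x)$ tends to $1/\operatorname{ess\,sup}Y$. This limit is necessarily $r^*$. For $L=2$, the variable $W_\circ$ is exponential, and we saw above that every $YW_\circ$ is a terminal value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spectral} (i)]
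By Fatou's lemma, $\cE$ is lower semicontinuous on $L^2(\Q)$, and hence closed. If $|G|\leqslant Ce^{-A_\infty}$, then $|G_t|\leqslant Ce^{-A_t}$ and $\cE(G)\leqslant C^2/2$. Such functions are dense because $A_\infty<\infty$. So $K$ is well defined. Since $\beta_th_tG_t$ is $\cF_t$-measurable, Tonelli's theorem gives, for nonnegative $G,G'\in L^2(\Q)$,
\begin{equation}\label{eq:tonelli}
\cE(G,G'):=\Q\Big(\int_0^\infty G_tG'_t\,dA_t\Big)=\Q\Big(G'\int_0^\infty G_t\,dA_t\Big).
\end{equation}

Fix $\lambda>0$. For an integer $T$, put
$$
v^T(t,x)=1-\E_{t,x}\Big(\prod_{y\text{ atom of }\Z_T}\frac{1}{1+\lambda h(T,y)}\Big),\qquad v(t,x)=1-\E_{t,x}(e^{-\lambda W}).
$$
We write $v^T_t$ and $v_t$ for the values at $(t,\xi_t)$. Note that $0\leqslant v^T\leqslant\lambda h$. By \eqref{eq:backward}, $v^T$ solves a backward equation with nonlinearity $v^T(1-v^T)$. The Feynman--Kac formula gives
$$
v^T(t,x)=\mathbf{E}_{t,x}\Big(\frac{\lambda h_T}{1+\lambda h_T}\exp\int_t^T\beta_s(1-v_s^T)\,ds\Big).
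$$
In terms of the spine law, this says that for each $t\leqslant T$, $\Q$-almost surely,
\begin{equation}\label{eq:FK}
v^T_t\,e^{-\int_0^t\beta_sv^T_sds}=\lambda h_t\,\Q\Big(\frac{e^{-\int_0^T\beta_sv^T_sds}}{1+\lambda h_T}\ \Big|\ \cF_t\Big).
\end{equation}

We now let $T\to\infty$. By the first moment formula, for the process started from $(t,\xi_t)$, the probability that some term of $W_T$ exceeds $\varepsilon$ is at most $\varepsilon^{-1}h_t\,\Q(h_T>\varepsilon\mid\cF_t)$. This tends to $0$ almost surely. As in \eqref{eq:limit}, it follows that $v^T_t\to v_t$ almost surely for each $t$. Since $\beta_sv^T_s\leqslant\lambda\beta_sh_s$ and $A_\infty<\infty$, dominated convergence applies in \eqref{eq:FK}. With $F=\exp(-\int_0^\infty\beta_sv_s\,ds)$, we obtain
$$
v_t\,e^{-\int_0^t\beta_sv_sds}=\lambda h_tF_t.
$$
Multiplying by $\beta_t$ and integrating over $t$ yields the linear equation
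\begin{equation}\label{eq:linear}
F+\lambda\int_0^\infty F_t\,dA_t=1.
\end{equation}
By \eqref{eq:tonelli} and \eqref{eq:linear}, $\cE(F)<\infty$, and $\Q(FG)+\lambda\cE(F,G)=\Q(G)$ for every $G$ in the domain of $\cE$. That is, $F=(1+\lambda K)^{-1}1$. At $t=0$ we have $v(0,x_0)=\lambda\Q(F)$, so
$$
\int_0^\infty e^{-\lambda x}\,\PP(W>x)\,dx=\frac{1-\E(e^{-\lambda W})}{\lambda}=\int\frac{\sigma(dy)}{1+\lambda y}.
$$
Letting $\lambda\to\infty$ shows that $\sigma(\{0\})=0$. The formula for $\PP(W>x)$ follows from the uniqueness of Laplace transforms, and the moments follow by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spectral} (ii)]
Let $y_*$ be the supremum of the support of $\sigma$. By (i), $r^*=1/y_*$, and clearly $y_*\leqslant\|K\|$. To prove the reverse inequality, suppose that $y_*<\infty$. Then $1$ lies in the domain of every $K^n$, and $\|K^n1\|_2\leqslant y_*^n$.

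Write $\tilde KG=\int_0^\infty G_t\,dA_t$. If $G\geqslant0$ is in the domain of $K$, then $KG=\tilde KG$. Indeed, it suffices to use \eqref{eq:tonelli} with $G'$ equal to $e^{-A_\infty}$ times an indicator. Conversely, if $G$ and $\tilde K|G|$ are in $L^2(\Q)$, then \eqref{eq:tonelli} shows that $G$ is in the domain of $K$, with $KG=\tilde KG$. By induction, every bounded $G$ is in the domain of $K^n$, and
$$
|K^nG|\leqslant\|G\|_\infty K^n1.
$$
Hence the spectral measure at $G$ is carried by $[0,y_*]$. Bounded functions are dense, so $\|K\|\leqslant y_*$.

For $\Lambda\in\cF_t$, we have $\Q(A_\infty-A_t;\Lambda)\leqslant\cE(\mathbf{1}_\Lambda)\leqslant\|K\|\,\Q(\Lambda)$. Thus $B\leqslant\|K\|$. For the upper bound, take $G\in L^2(\Q)$ and $\varepsilon>0$, and put $M_i=\max_{l\leqslant i}G_{l\varepsilon}^2$ and $M_{-1}=0$. Summation by parts, conditioning on $\cF_{i\varepsilon}$ and Doob's inequality give
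\begin{align*}
\Q\Big(\sum_{i\geqslant0}G_{i\varepsilon}^2(A_{(i+1)\varepsilon}-A_{i\varepsilon})\Big)
&\leqslant\Q\Big(\sum_{i\geqslant0}(M_i-M_{i-1})(A_\infty-A_{i\varepsilon})\Big)\\
&\leqslant B\,\Q\big(\sup_iM_i\big)\leqslant4B\|G\|_2^2.
\end{align*}
The map $t\mapsto G_t$ is continuous in $L^2(\Q)$ outside a countable set. Letting $\varepsilon\to0$, Fatou's lemma gives $\cE(G)\leqslant4B\|G\|_2^2$.
\end{proof}

\section{Branching Brownian motion and a branching-stable process}\label{se3}

\subsection{Travelling waves}

We recall the standard facts on branching Brownian motion that we need; see \cite{LS,Neveu,Kyprianou}. For $0<\theta\leqslant\theta_c$, the limit $W(\theta)$ exists and lies in $(0,\infty)$ almost surely. The rightmost position at time $t$, minus $\theta_ct$, tends to $-\infty$. Finally,
$$
W(\theta)\stackrel{(\mathrm{d})}{=}e^{\theta\xi_\tau-b\tau}\sum_{i\leqslant L}W^{(i)}(\theta),
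$$
where $\tau$ is standard exponential, the $W^{(i)}(\theta)$ are copies of $W(\theta)$, and $\tau$, $\xi$, $L$ and these copies are independent.

Since $b\geqslant\theta\theta_c$, the second fact shows that the terms of the martingale are eventually positive, and that the largest one tends to $0$. So $W(\theta)$ is a terminal value. The third fact says that $w(x)=\phi(e^x)$ is the resolvent of the process $\theta\xi_t-bt$ at parameter $1$, applied to $f(w)$. Hence $w$ solves the travelling wave equation
\begin{equation}\label{eq:wave}
aw''-bw'+f(w)-w=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:bbm} (i)]
As $f(0)=f'(0)=0$, the equation $\tilde H(z)=z+f(\tilde H(z))$ has a solution that is holomorphic near $0$ and vanishes there. The denominators in \eqref{eq:rec} are at least $1$, so induction gives $|c_j|\leqslant[z^j]\tilde H$. Thus $H$ has a positive radius of convergence. From $ap^2+bp=1$ we get
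$$
ap^2j^2+bpj-1=(j-1)(1+ap^2j).
$$
Therefore $x\mapsto H(e^{-px})$ is a positive solution of \eqref{eq:wave} for large $x$.

In the phase plane of \eqref{eq:wave}, the origin is a saddle with eigenvalues $-p$ and $1/(ap)$. By the stable manifold theorem, exactly one orbit tends to it with $w>0$. Dominated convergence gives $(w,w')\to(0,0)$ as $x\to\infty$. Hence $w$ is a translate of the solution above, which means that
\begin{equation}\label{eq:series}
\phi(\lambda)=\sum_{j\geqslant1}c_j\kappa^j\lambda^{-jp}
\end{equation}
for some $\kappa>0$ and all large $\lambda$. The series in the theorem converges locally uniformly on $[0,\infty)$, since $|c_j|$ grows at most geometrically. For large $\lambda$, its Laplace transform can be computed term by term and equals $\phi(\lambda)/\lambda$. This is the Laplace transform of $\PP(W(\theta)\leqslant x)$.
\end{proof}

\subsection{Generalized gamma convolutions}

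\begin{proof}[Proof of Theorem \ref{th:bbm} (ii)]
By Theorem \ref{th:structure}, the density is completely monotone, $\phi\in\cC$, and $w(z)=\E((1+e^zY)^{-1})$. So $w$ is holomorphic in the strip $|\Im z|<\pi$, and $w$, $w'$, $w''$ are bounded on each horizontal line of this strip.

By \eqref{eq:wave}, both $y=w$ and $y=w'$ solve an equation
\begin{equation}\label{eq:SL}
ay''-by'+(V(e^z)-1)\,y=0,
\end{equation}
with $V=f(\phi)/\phi=\int_0^1f'(s\phi)\,ds$ for $w$, and $V=f'(\phi)$ for $w'$. For $0<s\leqslant1$, the function $s\phi$ is a limit of mixtures of $\phi$ with small constants, so it lies in $\cC$. By Lemma \ref{lem:convex}, $V$ is a Stieltjes function in both cases, and it is not constant. Thus \eqref{eq:SL} extends to the strip, and $\Im V(e^z)<0$ for $0<\Im z<\pi$.

Fix $\eta\in(0,\pi)$, write $z=x+i\eta$, and let
$$
J(x)=e^{-bx/a}\,\Im\big(y'(z)\overline{y(z)}\big).
$$
By \eqref{eq:SL},
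$$
aJ'(x)=-e^{-bx/a}\,|y(z)|^2\,\Im V(e^z).
$$
This is positive except at the isolated zeros of $y$. As $J(x)\to0$ when $x\to\infty$, we have $J<0$ everywhere. So $y$ does not vanish, and $\Im(y'/y)<0$, in $0<\Im z<\pi$.

With $\lambda=e^z$, we have $w'/w=\lambda\phi'/\phi$ and $w''/w'=1+\lambda\phi''/\phi'$. Hence $-\lambda\phi'/\phi$ and $-\lambda\phi''/\phi'$ map $\HH$ holomorphically into $\HH$. They are holomorphic and positive along $(0,\infty)$, so they are complete Bernstein. This proves that $-\phi'/\phi$ and $-\phi''/\phi'$ are Stieltjes. Finally, \eqref{eq:series} gives $-\lambda\phi''/\phi'\to1+p<2$ as $\lambda\to\infty$, and Lemma \ref{lem:conformal} applies.
\end{proof}

\subsection{The Poisson walk on the quadrant}

Here $W$ is the terminal value in Theorem \ref{th:quadrant}. We use the following from \cite[Theorem 1 and its proof]{Yang}. The variable $W$ is almost surely positive, has mean $1$ and has some finite exponential moment. The function $\psi(r)=\log\E(e^{rW})$ satisfies
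\begin{equation}\label{eq:yang}
(r\psi'(r))^2=2P(\psi(r)),\quad r<r^*,\qquad\text{where }P(z)=e^z-1-z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:quadrant}]
We shall continue $\psi$ along the rays of $\HH$. Write $z=x+iy$, and let
$$
\Omega=\{z\in\HH:\ e^x\min(y-2\pi,1)<2\pi\}.
$$
If $z\in\overline\Omega$ and $y\geqslant\pi$, then $\Im P=e^x\sin y-y<0$. If $0<y<\pi$ and $\Im P=0$, then $\Re P=y\cot y-1-\log(y/\sin y)<0$. So $P$ avoids $[0,\infty)$ on a neighbourhood of $\overline\Omega\cap\HH$. There it has a holomorphic root $R=\sqrt{2P}$ with $\Im R>0$, and $\Re R$ has the sign of $\Im P$.

We claim that a solution of $\dot z=R(z)$ started in $\Omega$ stays in $\Omega$ and exists for all positive times. As $y$ increases, the solution cannot reach the real axis. On the boundary part $x=\log2\pi$, $y\geqslant2\pi+1$, we have $\dot x<0$. On the remaining part, $s=y-2\pi\in(0,1]$ and $e^x=2\pi/s$. There
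$$
|\Im P|=s+2\pi\Big(1-\frac{\sin s}{s}\Big)\leqslant3s.
$$
Using $\cos s\geqslant1-s^2/2$, then $\log(1/s)\leqslant1/s-1$ and $1/s\geqslant2-s$, we also get
\begin{align*}
\Re P&=\frac{2\pi\cos s}{s}-1-\log\frac{2\pi}{s}\\
&\geqslant(\pi-1-\log2\pi)+(3\pi-1)(1-s)>8(1-s).
\end{align*}
Write $R=-R_1+iR_2$ with $R_1,R_2>0$. Then
$$
(sR_1-R_2)(R_1+sR_2)=2s\Re P-(1-s^2)|\Im P|>0.
$$
So $se^x$ has derivative $e^x(R_2-sR_1)<0$ on this part. Thus the solution cannot leave $\Omega$.

Next, $x$ increases only when $\Im P>0$, which forces $x>0$ and $y_0\leqslant y<\pi$, where $y_0>0$ is the initial height. On the half-strip $x\geqslant0$, $y_0\leqslant y\leqslant\pi$, the ratio $\Re R/\Im R$ is bounded, because it is continuous and $R\sim\sqrt2e^{z/2}$ as $x\to\infty$. Hence $x$ is bounded above along the solution. This gives $|\dot z|\leqslant C(1+|z|)$, and the claim follows.

Both $\psi(r)$ and $r\psi'(r)$ are $r+O(r^2)$ near $0$, with real coefficients. For small $r\in\HH$, we therefore have $\psi(r)\in\Omega$ and, by \eqref{eq:yang}, $r\psi'(r)=R(\psi(r))$. Define $\psi(e^tr)$ for $t\geqslant0$ as the value at time $t$ of the solution started from $\psi(r)$. By the flow property and holomorphic dependence on initial values, this continues $\psi$ holomorphically to $\HH$, with
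$$
r\psi'(r)=R(\psi(r))\in\HH.
$$
By the identity theorem, $e^{\psi(r)}=\E(e^{rW})$ in the second quadrant. Extend $\psi$ by reflection, and let $\phi$ be the Laplace transform of $W$. Then $-\lambda\phi'(\lambda)/\phi(\lambda)=\lambda\psi'(-\lambda)$ is holomorphic on $\mathbb{C}\setminus(-\infty,0]$, is positive on $(0,\infty)$, and maps $\HH$ into $\HH$. So $W$ is a generalized gamma convolution.

Its L\'evy density is $k(x)/x$ with $k$ decreasing and $k(0+)=\lim_{\lambda\to\infty}\lambda\psi'(-\lambda)$. This limit is infinite by \eqref{eq:yang}, since $\psi(-\lambda)\to-\infty$. The density of $W$ is therefore smooth on $\mathbb{R}$ \cite[Theorem 28.4]{Sato}. By Kwa\'snicki's theorem \cite{Kwasnicki}, a smooth density of a generalized gamma convolution is bell-shaped.
\end{proof}

\begin{remark}\label{rk:examples}
We end with three examples.

For the Yule process, take $h(t)=e^{-t}$. The space $L^2(\Q)$ is one-dimensional and $K=1$, so Theorem \ref{th:spectral} returns the standard exponential law. If particles also die at rate $d<1$, then $K=1/(1-d)$, and we recover $\PP(W>x)=(1-d)e^{-(1-d)x}$.

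For binary branching Brownian motion with $\theta^2=4/3$, equation \eqref{eq:wave} has the closed-form solution of Ablowitz and Zeppetella \cite{AZ}:
$$
\phi(\lambda)=\frac{1+2\sqrt\lambda}{(1+\sqrt\lambda)^2}=2\lambda^{-1/2}-3\lambda^{-1}+4\lambda^{-3/2}-\cdots.
$$
This agrees with \eqref{eq:rec}, which gives $p=1/2$, $c_2=-3/4$ and $c_3=1/2$, with $\kappa=2$. The function $-\phi'/\phi=1/(1+3\sqrt\lambda+2\lambda)$ is Stieltjes, as Theorem \ref{th:bbm} asserts.

Finally, let $0<\gamma<1$ and $f(s)=s+\gamma^{-1}\big((1-s)^{1+\gamma}-(1-s)\big)$. This offspring law has infinite variance. Solving \eqref{eq:poincare} gives $1-\varphi(\lambda)=(1+\lambda^{-\gamma})^{-1/\gamma}$. Hence $-\varphi''/\varphi'=(1+\gamma)/(\lambda+\lambda^{1-\gamma})$ is Stieltjes, and (a) holds.
\end{remark}

\end{document}
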